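# The FPT approximation threshold of Symmetric Directed Multicut is 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Rambaud and Wahlström gave a fixed-parameter 2-approximation for Symmetric Directed Multicut. Osipov, Pilipczuk and Wahlström later proved that the exact problem is W[1]-hard. We determine the optimal ratio. There is a deterministic FPT 3/2-approximation, and for every ε > 0 there is no FPT (3/2 − ε)-approximation unless FPT = W[1]. The same algorithm improves the best known FPT approximation ratio for Directed Odd Cycle Transversal from 2 to 3/2.

## 1. Introduction

An instance of **Symmetric Directed Multicut** (SDMC) is a digraph $D$ with a set of *requests*, which are pairs of distinct vertices. A solution is a set $X$ of vertices such that no strong component of $D-X$ contains both vertices of a request. In the *arc version*, $X$ is a set of arcs. In **Directed Odd Cycle Transversal** (DOCT), a solution is a vertex set meeting every directed cycle of odd length.

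We write OPT for the minimum size of a solution and $n$ for the input size. Digraphs may have loops and parallel arcs. An *FPT $\rho$-approximation* receives an instance and an integer $k$ and runs in time $f(k)n^{O(1)}$ for a computable $f$. It either returns a solution of size at most $\rho k$ or correctly reports that $\mathrm{OPT}>k$.

### Previous results

Eiben, Rambaud and Wahlström [6] gave an FPT 2-approximation for SDMC in time $k^{O(k)}n^{O(1)}$ and asked whether the problem is FPT. Osipov, Pilipczuk and Wahlström [11] showed that it is W[1]-hard. To our knowledge, no ratio below 2 was known, and no constant-factor FPT inapproximability had been stated.

For DOCT, Lokshtanov, Ramanujan, Saurabh and Zehavi [10] proved W[1]-hardness and gave an FPT 2-approximation. They also excluded some ratio $1+\varepsilon$ under Gap-ETH. Faster 2-approximations for such cut problems appear in [9], but again we know of no ratio below 2.

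### New results

**Theorem 1.** The vertex and arc versions of SDMC have a deterministic 3/2-approximation running in time $2^{2^{O(k)}}n^{O(1)}$.

**Theorem 2.** For every fixed $\varepsilon>0$, in both versions of SDMC, it is W[1]-hard with parameter $k$ to distinguish $\mathrm{OPT}\le k$ from $\mathrm{OPT}>(3/2-\varepsilon)k$.

**Theorem 3.** DOCT has a deterministic 3/2-approximation running in time $2^{2^{O(k)}}n^{O(1)}$.

The arc version of SDMC is equivalent, under cost-preserving reductions, to MinCSP over the Point Algebra $\{<,\le,=,\ne\}$ [11]. So 3/2 is also the exact threshold for that problem. Our dependence on $k$ is worse than that of the known 2-approximations, and we do not claim that 3/2 is optimal for DOCT.

### Approach

As in [6, 10], iterative compression splits a solution into two parts. The first is a *skew cut*, which orders some terminals $y_1,\dots,y_r$. The second consists of local repairs inside their strong components. The repairs can be computed optimally once the skew cut is fixed. The difficulty is to choose a skew cut that keeps them cheap.

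Suppose the optimal solution uses a skew cut with $m$ arcs. We proceed in three steps.

1. Flow augmentation [7] places each of these arcs on a known chain of candidates.
2. We find many *boxes*. A box specifies an interval on each chain, such that cutting both ends of every interval keeps the repairs cheap. Reweighting lets us find boxes whose intervals do not overlap.
3. Among these, some $r$ boxes move monotonically along every chain. After possibly reversing their order, they move forward on at least half of the chains. We let the $i$-th box serve the $i$-th terminal. One cut then suffices on each forward chain, and two on every other chain, for a total of at most $3m/2$.

## 2. Skew cuts with hereditary constraints

Fix a digraph $D=(V,E)$ with distinct terminals $y_1,\dots,y_r$. A *skew cut* is a set $S\subseteq E$ such that $D-S$ has no path from $y_j$ to $y_i$ with $j>i$. Let $K_i(S)$ be the vertex set of the strong component of $y_i$ in $D-S$.

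**Theorem 4.** Let $\mathcal H_1,\dots,\mathcal H_r\subseteq 2^V$ be closed under taking subsets and given by membership oracles, and let $m\ge0$. There is a deterministic algorithm, using $2^{2^{O(m+r)}}n^{O(1)}$ time and queries, that either fails or returns a skew cut $S$ with
$$|S|\le\lfloor 3m/2\rfloor\qquad\text{and}\qquad K_i(S)\in\mathcal H_i\ \text{ for all } i.$$
It does not fail if there is an inclusion-minimal skew cut $S^*$ with $|S^*|=m$ and $K_i(S^*)\in\mathcal H_i$ for all $i$.

If $m=0$ or $r=1$, it suffices to test $S=\emptyset$. So assume $m\ge1$ and $r\ge2$.

A *labelling* is a map $\ell:V\to[r]$ with $\ell(y_i)=i$ for all $i$. An arc $uv$ *crosses level* $h\in[r-1]$ if $\ell(u)>h\ge\ell(v)$. Let $B(\ell)$ be the set of arcs that cross some level. Labels do not decrease along other arcs. Therefore:

$$\text{If } B(\ell)\subseteq S,\text{ then } S \text{ is a skew cut and } \ell \text{ equals } i \text{ on } K_i(S). \tag{1}$$

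### 2.1 Frames and states

A *frame* specifies, for each $x\in[m]$, two levels $1\le\beta_x\le\tau_x\le r-1$ and a nonempty sequence $e_{x,1},\dots,e_{x,n_x}$ of distinct arcs, called *chain $x$*. Different chains may share arcs.

A *state* $z$ of the frame consists of a labelling $\ell_z$ and *positions* $z_x\in[n_x]$, for $x\in[m]$, satisfying two conditions.

**(S1)** If an arc crosses level $h$ under $\ell_z$, then it belongs to some chain $x$ with $\beta_x\le h\le\tau_x$.

**(S2)** For every chain arc $e_{x,j}=uv$,
$$
\begin{aligned}
j\le z_x&\Rightarrow \ell_z(u)>\tau_x, &\qquad j<z_x&\Rightarrow \ell_z(v)>\tau_x,\\
j> z_x&\Rightarrow \ell_z(u)\le\beta_x, &\qquad j\ge z_x&\Rightarrow \ell_z(v)\le\beta_x.
\end{aligned}
$$

By (S2), an arc $e_{x,j}$ with $j\ne z_x$ crosses no level in $[\beta_x,\tau_x]$. Hence every state also satisfies:

**(S3)** If an arc crosses level $h$ under $\ell_z$, then it equals $e_{x,z_x}$ for some $x$ with $h\le\tau_x$.

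We order states coordinatewise, comparing all labels and all positions. We write $\wedge$ and $\vee$ for coordinatewise minimum and maximum.

**Lemma 5.** States are closed under $\wedge$ and $\vee$. Given intervals $J_x\subseteq[n_x]$, one can decide in polynomial time whether some state has $z_x\in J_x$ for all $x$. If so, one can compute the least and the greatest such state in polynomial time.

*Proof.* Encode labels and positions by the Boolean variables $[\ell_z(v)>h]$ and $[z_x>j]$, together with the implications that make these thresholds consistent. Ranges, terminal labels and the intervals $J_x$ are expressed by unit clauses.

Condition (S1) consists of the implications $[\ell_z(u)>h]\Rightarrow[\ell_z(v)>h]$, one for each arc $uv$ and level $h$ that it may not cross. Each condition in (S2) is an implication between two variables, or the contrapositive of one.

The solutions of a system of unit clauses and implications are closed under AND and OR. Its least and greatest solutions are found by propagation. ∎

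We use the deterministic flow-augmentation theorem.

**Flow augmentation** (Kim, Kratsch, Pilipczuk and Wahlström [7, Theorem 1.2]). *Given a digraph $\Gamma$, vertices $s,t$ and an integer $\lambda$, one can compute in time $2^{O(\lambda^4\log\lambda)}|\Gamma|^{O(1)}$ a family of sets $A\subseteq V(\Gamma)^2$ with the following property. Every inclusion-minimal $st$-cut $Z\subseteq E(\Gamma)$ of size at most $\lambda$ is a minimum $st$-cut in $\Gamma+A$ for some $A$ in the family.* The arcs of $A$ are added with infinite capacity.

The next lemma adapts the use of flow augmentation for bundled cuts in [7].

**Lemma 6.** In time $2^{(mr)^{O(1)}}n^{O(1)}$ one can compute a list of frames with the following property. For every inclusion-minimal skew cut $S^*$ of size $m$, some listed frame has a state $z^*$ with $B(\ell_{z^*})=S^*$.

*Proof.* **Construction.** Build a unit-capacity network $\Gamma$ on $\{s,t\}\cup(V\times[r-1])$ with these arcs:

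- an arc $(e,h)$ from $(u,h)$ to $(v,h)$, for each non-loop arc $e=uv$ and each level $h$;
- a downward arc $(v,h+1)\to(v,h)$, for each $v\in V$ and $1\le h\le r-2$;
- arcs $s\to(y_i,h)$ for $h<i$, and arcs $(y_i,h)\to t$ for $h\ge i$.

Apply flow augmentation with $\lambda=m(r-1)$. For each resulting $A$ such that $\Gamma+A$ has maximum flow at most $\lambda$, fix a maximum flow consisting of simple paths.

Enumerate all ways to choose, for every $x\in[m]$, levels $\beta_x\le\tau_x$ and two flow paths $P_x,Q_x$, possibly equal. There are at most $(r\lambda)^{2m}$ choices. Put
$$C_x=\{e\in E:\ (e,\tau_x)\in P_x\text{ and }(e,\beta_x)\in Q_x\}.$$
The paths $P_x$ and $Q_x$ induce linear orders $<_P$ and $<_Q$ on $C_x$. Let
$$E_x=\{f\in C_x:\ \text{there is no } e\in C_x \text{ with } e<_P f \text{ and } f<_Q e\}.$$
The two orders agree on $E_x$. If all $E_x$ are nonempty, output the frame whose chain $x$ is $E_x$ in this order.

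**Correctness.** An $st$-path in $\Gamma$ projects to a walk in $D$ from some $y_j$ to some $y_i$ with $j>i$. Thus $S^*\times[r-1]$ contains an inclusion-minimal $st$-cut $Z$, and $|Z|\le\lambda$. Take an $A$ for which $Z$ is a minimum cut of $\Gamma+A$. Let $W$ be the set of vertices reachable from $s$ in $(\Gamma+A)-Z$.

Each flow path contains exactly one arc of $Z$, and each arc of $Z$ is on exactly one flow path. On that path, the vertices before the arc are in $W$ and those after it are outside $W$.

No downward arc and no arc incident with $s$ or $t$ is in $Z$. Hence there is a labelling $\ell^*$ with
$$\ell^*(v)>h\iff(v,h)\in W.$$
If $e$ crosses level $h$, then $(e,h)$ leaves $W$ and so lies in $Z$. Thus $B(\ell^*)\subseteq S^*$. By (1) and the minimality of $S^*$, we get $B(\ell^*)=S^*$.

Write $S^*=\{f_1,\dots,f_m\}$. For $f_x=uv$, choose $\tau_x=\ell^*(u)-1$ and $\beta_x=\ell^*(v)$. Let $P_x$ and $Q_x$ be the flow paths through $(f_x,\tau_x)$ and $(f_x,\beta_x)$, respectively. Then $f_x\in C_x$, and for every $e\in C_x$:

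- if $e<_P f_x$, both ends of $e$ have label greater than $\tau_x$;
- if $f_x<_Q e$, both ends of $e$ have label at most $\beta_x$.

These conclusions are incompatible, so $f_x\in E_x$. Let $z_x^*$ be the index of $f_x$ in chain $x$, and let $\ell_{z^*}=\ell^*$. The two statements above and the choice of $\beta_x,\tau_x$ give (S2). Condition (S1) holds because $B(\ell^*)=S^*$ and $f_x$ crosses exactly the levels in $[\beta_x,\tau_x]$. ∎

### 2.2 Finding many non-overlapping boxes

Fix a frame. Call it *correct* if it has a state $z^*$ with $K_i(B(\ell_{z^*}))\in\mathcal H_i$ for all $i$.

A *box* is a pair $(p,q)$ of states with $p\le q$. Define
$$R_i(p,q)=\{v\in V:\ \ell_p(v)=\ell_q(v)=i\}.$$
This set contains $y_i$. The box is *good* if, for each $i$, the strong component of $y_i$ in $D[R_i(p,q)]$ belongs to $\mathcal H_i$. Goodness can be tested with $r$ oracle queries.

**Lemma 7.** In a correct frame, every box with $p\le z^*\le q$ is good.

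*Proof.* The labelling $\ell_{z^*}$ equals $i$ on $R_i(p,q)$. So $D[R_i(p,q)]$ contains no arc of $B(\ell_{z^*})$. Its strong component containing $y_i$ is therefore a subset of $K_i(B(\ell_{z^*}))\in\mathcal H_i$. ∎

Two boxes $(p,q)$ and $(p',q')$ are *non-overlapping* if, for every $x\in[m]$, we have $q_x\le p'_x$ or $q'_x\le p_x$.

The next proof uses iterative reweighting in the style of Clarkson [4]. The statement is related to the packing–piercing duality for multiple intervals [1].

**Lemma 8.** Given a frame and an integer $N\ge2$, there is an algorithm, using $(mN)^{O(m)}n^{O(1)}$ time and queries, that either fails or returns a list of $N$ pairwise non-overlapping good boxes. Repetitions in the list are allowed. The algorithm does not fail on a correct frame.

*Proof.* Put
$$\Omega=\{(x,j):x\in[m],\ j\in[n_x]\},\qquad M=7m^2N,\qquad L=M\lceil\log_2(2|\Omega|)\rceil.$$
Say that a box $(p,q)$ *covers* $(x,j)$ if $p_x\le j<q_x$. Give each element of $\Omega$ weight 1, and perform $L$ rounds. In a round that starts with total weight $w$, do the following.

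1. Partition each $[n_x]$ into intervals from left to right. Close an interval as soon as its weight exceeds $w/M$, or when the chain ends. This produces at most $M$ intervals per chain. Each interval, with its last element removed, has weight at most $w/M$.
2. For each of the at most $M^m$ choices of one interval per chain, use Lemma 5 to compute the least state $p$ and the greatest state $q$ with positions in those intervals, if such states exist.
3. Select one resulting box $(p,q)$ that is good, and double the weight of every element it covers. If none is good, fail.

In a correct frame, one choice of intervals contains the positions of $z^*$. Its box is good by Lemma 7, so the algorithm does not fail.

Now suppose that all $L$ rounds succeed. The selected box covers weight at most $mw/M$, so the total weight grows by a factor of at most $1+m/M$ per round. If an element is covered in $c$ rounds, then
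$$2^c\le|\Omega|(1+m/M)^L.$$
Consequently,
$$c\le\log_2|\Omega|+2mL/M\le3mL/M.$$

Form a graph on the $L$ rounds, joining two rounds if their boxes overlap. Suppose $(p,q)$ and $(p',q')$ overlap in coordinate $x$, and say $p_x\le p'_x$. Then $(p,q)$ covers the left endpoint $(x,p'_x)$ of the other box. Each box has $m$ left endpoints, so the graph has at most $Lm\cdot3mL/M$ edges.

Its average degree $d$ thus satisfies $d+1\le6m^2L/M+1\le7m^2L/M$. The minimum-degree greedy algorithm finds an independent set of size at least $L/(d+1)\ge N$. Return the boxes of $N$ of these rounds.

All weights are integers with at most $L+1$ bits, so the running time is as claimed. ∎

### 2.3 Combining boxes

The next lemma lets us use a different state at each level while still cutting only one arc per chain.

**Lemma 9.** Let $a^1\le a^2\le\dots\le a^{r-1}$ be states, and put
$$\Delta(a)=\{e_{x,j}:\ x\in[m],\ j=a^{\tau_x}_x\}.$$
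Every arc set $S\supseteq\Delta(a)$ is a skew cut, and each $v\in K_i(S)$ satisfies
$$\ell_{a^{i-1}}(v)\ge i\quad(\text{if } i>1),\qquad \ell_{a^i}(v)\le i\quad(\text{if } i<r).$$

*Proof.* Define
$$\hat\ell(v)=1+\max\bigl(\{0\}\cup\{h\in[r-1]:\ell_{a^h}(v)>h\}\bigr).$$
This is a labelling, and $\hat\ell(v)=i$ implies both stated inequalities. By (1), it suffices to prove $B(\hat\ell)\subseteq\Delta(a)$.

Let $uv\in B(\hat\ell)$ and put $h=\hat\ell(u)-1\ge\hat\ell(v)$. Then $\ell_{a^h}(u)>h$, and
$$\ell_{a^g}(v)\le g\quad\text{for all } g \text{ with } h\le g\le r-1. \tag{2}$$
In particular, $uv$ crosses level $h$ in the state $a^h$. By (S3), $uv=e_{x,j}$ for some $x$ with $h\le\tau_x$ and $j=a_x^h$.

Monotonicity gives $j\le a_x^{\tau_x}$. If this inequality were strict, (S2) would give $\ell_{a^{\tau_x}}(v)>\tau_x$, contradicting (2). So $j=a_x^{\tau_x}$ and $uv\in\Delta(a)$. ∎

**Lemma 10.** Let $(p^1,q^1),\dots,(p^r,q^r)$ be good boxes. Let $F\subseteq[m]$ be such that $q^g_x\le p^{g'}_x$ whenever $x\in F$ and $g<g'$. Then one can compute in polynomial time a skew cut $S$ with $|S|\le2m-|F|$ and $K_i(S)\in\mathcal H_i$ for all $i$.

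*Proof.* For $h\in[r-1]$, define
$$a^h=\bigwedge_{g>h}p^g,\qquad b^h=a^h\vee\bigvee_{g\le h}q^g.$$
These are states by Lemma 5, and both sequences are nondecreasing in $h$. Let $S=\Delta(a)\cup\Delta(b)$. By Lemma 9, it is a skew cut.

For $x\in F$, the hypothesis gives $a^h_x=b^h_x$ for every $h$. Chain $x$ then contributes the same arc to $\Delta(a)$ and $\Delta(b)$. Hence $|S|\le2m-|F|$.

Let $v\in K_i(S)$. Applying Lemma 9 to both sequences gives
$$\ell_{p^i}(v)\ge\ell_{a^{i-1}}(v)\ge i\quad(i>1),\qquad \ell_{q^i}(v)\le\ell_{b^i}(v)\le i\quad(i<r).$$
The remaining inequalities $\ell_{p^1}(v)\ge1$ and $\ell_{q^r}(v)\le r$ are trivial. Since $p^i\le q^i$, we conclude that $v\in R_i(p^i,q^i)$.

Thus $K_i(S)$ is a strongly connected subset of $R_i(p^i,q^i)$ containing $y_i$. The $i$-th box is good and $\mathcal H_i$ is closed under subsets, so $K_i(S)\in\mathcal H_i$. ∎

### 2.4 Proof of Theorem 4

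For every frame from Lemma 6, run Lemma 8 with $N=r^{2^m}$. Fail if all runs fail. If $S^*$ exists, then some frame is correct, so some run succeeds.

Take the list of boxes from any successful run. By the Erdős–Szekeres theorem, every sequence of $t^2$ numbers has a weakly monotone subsequence of length $t$, and one can be found in polynomial time. Apply this successively to the numbers $p_x+q_x$ for $x=1,\dots,m$. We obtain a sequence of $r$ boxes along which each of these $m$ quantities is weakly monotone.

After reversing the sequence if necessary, $p_x+q_x$ is nondecreasing for all $x$ in a set $F$ of size at least $\lceil m/2\rceil$.

For non-overlapping boxes, $p_x+q_x\le p'_x+q'_x$ implies $q_x\le p'_x$. Indeed, the other alternative is $p'_x\le q'_x\le p_x\le q_x$, which then forces all four numbers to be equal. Therefore Lemma 10 applies and gives the required cut, of size at most $2m-\lceil m/2\rceil=\lfloor3m/2\rfloor$.

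The total time is $2^{(mr)^{O(1)}}r^{O(m2^m)}n^{O(1)}$, which is within the stated bound. ∎

## 3. The approximation algorithms

We treat two arc-deletion problems together. In each, a solution must meet all *bad* closed walks.

- **(M)** A closed walk is bad if it visits both vertices of a request. This is the arc version of SDMC.
- **(O)** Each arc $e$ has a parity $\pi(e)\in\mathbb Z_2$. A closed walk is bad if its total parity is odd.

**Reduction from vertex deletion.** Replace each vertex $v$ by an arc $v^-v^+$ of parity 0. Replace each arc $uv$ by $2k+1$ parallel arcs $u^+v^-$ of parity 1, and each request $\{u,v\}$ by $\{u^-,v^-\}$.

A vertex solution gives an arc solution of the same size. Conversely, an arc solution of size at most $2k$ leaves a copy of every original arc, so its arcs of the form $v^-v^+$ give a vertex solution. A digraph has an odd closed walk exactly when it has an odd directed cycle. So Theorems 1 and 3 follow from 3/2-approximations for (M) and (O).

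For (O), we use the following standard fact. Suppose all closed walks through some fixed vertex of a strongly connected digraph are even. Then the digraph has a *potential*, that is, a map $\sigma$ to $\mathbb Z_2$ with $\pi(uv)=\sigma(u)+\sigma(v)$ on every arc. To define $\sigma(v)$, take the parity of any walk from the fixed vertex to $v$. Conversely, a potential makes every closed walk even.

### 3.1 The rooted problems

For (M), the next lemma is the single-terminal step of [6]. For (O), it follows the shadow-removal approach of [10]. We include proofs of the versions we need.

**Lemma 11.** For both (M) and (O), given a vertex $y$ and an integer $b$, one can in time $2^{O(b^2)}n^{O(1)}$ find at most $b$ arcs meeting every bad closed walk through $y$, or decide that no such set exists.

*Proof for (M).* Write $\delta^+(R)$ for the set of arcs leaving $R$. We use important cuts in the following form [5, Section 8.5].

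*For $v\ne y$, one can list in time $4^bn^{O(1)}$ at most $4^b$ sets $R'$ with $v\in R'$ and $y\notin R'$, such that the following holds. Suppose $v\in R$, $y\notin R$, every vertex of $R$ is reachable from $v$ in $D[R]$, and $|\delta^+(R)|\le b$. Then some listed $R'\supseteq R$ has $|\delta^+(R')|\le|\delta^+(R)|$.*

If the strong component of $y$ contains no request, return $\emptyset$. Otherwise pick a request inside it, and suppose $X$ is a solution of the rooted problem with $|X|\le b$. Some vertex $v\ne y$ of the request is not strongly connected to $y$ in $D-X$. After possibly reversing all arcs, $v$ does not reach $y$ in $D-X$.

Let $R$ be the set reachable from $v$ in $D-X$, so that $\delta^+(R)\subseteq X$. Take $R'$ as above and put
$$X'=(X\setminus\delta^+(R))\cup\delta^+(R').$$
Then $|X'|\le|X|$. Every arc of $X\setminus X'$ has its tail in $R'$, and no vertex of $R'$ reaches $y$ in $D-X'$. So every closed walk through $y$ in $D-X'$ avoids $X$, and $X'$ is also a solution. Moreover, $\delta^+(R')\ne\emptyset$ because $v$ reaches $y$ in $D$.

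Branch over $v$, the direction, and $R'$. Delete $\delta^+(R')$ and reduce the budget accordingly. The search tree has depth at most $b$ and degree at most $4^{b+1}$.

*Proof for (O).* Build a digraph $H$ on $E(D)\cup T$, where $T$ consists of $b+1$ new vertices representing $y$. For $e,f\in E(D)$ and distinct $t,t'\in T$, add:

- $e\to f$, of parity $\pi(f)$, if the head of $e$ is the tail of $f$;
- an arc from each vertex of $T$ to $f$, of parity $\pi(f)$, if $f$ has tail $y$;
- an arc from $e$ to each vertex of $T$, of parity 0, if $e$ has head $y$;
- $t\to t'$, of parity 0.

A set $X\subseteq E(D)$ solves the rooted problem exactly when, as a vertex set of $H$, it meets all odd closed walks visiting $T$. If $X\subseteq V(H)$ has size at most $b$ and meets all these walks, then so does $X\setminus T$, because some copy of $y$ survives.

We use the deterministic shadow-covering theorem of Chitnis, Cygan, Hajiaghayi and Marx [3, Section 3]; see also [6, Section 2.3]. For $X$ disjoint from $T$, the *shadow* of $X$ consists of the vertices outside $X\cup T$ that, in $H-X$, cannot reach $T$ or cannot be reached from $T$. We need this special case.

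*Let $\mathcal F$ be a family of closed walks, each visiting $T$. In time $2^{O(b^2)}n^{O(1)}$ one can compute a family of vertex sets with the following property. If some set of at most $b$ vertices outside $T$ meets every member of $\mathcal F$, then there are such a set $X$ and a computed set $Z$ that is disjoint from $X$ and contains the shadow of $X$.*

Apply this to the odd closed walks visiting $T$, and remove $T$ from each computed set $Z$. For each $Z$, form a system of equations over $\mathbb Z_2$ with a variable $\xi_u$ for every $u\in V(H)\setminus Z$. Include the equation $\xi_u+\xi_v=c$ whenever $H$ has a nonempty walk from $u$ to $v$ of parity $c$ with all internal vertices in $Z$. Here $u=v$ is allowed. The system is computable in polynomial time by a search that keeps track of parity.

Suppose deleting a set $X'$ of at most $b$ variables, together with their equations, makes the system satisfiable. Any closed walk of $H-X'$ visiting $T$ splits at its vertices outside $Z$ into walks that define surviving equations. Summing these equations shows that the walk is even. So $X'\setminus T$ is a solution.

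Conversely, take $X$ and $Z$ from the theorem. All vertices outside $X\cup Z$ lie in the strong component of $T$ in $H-X$. So does every walk defining an equation between them. A potential of this component satisfies all equations that remain after deleting $X$.

Finally, the variable-deletion problem reduces to undirected Odd Cycle Transversal. An equation with $u=v$ is trivial or forces the deletion of $u$. Represent every other equation by an edge if $c=1$, and by a path of length two if $c=0$. A deleted subdivision vertex can be replaced by one of its neighbours. The resulting instance is solved in time $2^{O(b)}n^{O(1)}$ by [12]. ∎

### 3.2 Proof of Theorems 1 and 3

We use iterative compression [12]. Insert the arcs one at a time, maintaining a solution of size at most $\lfloor3k/2\rfloor$. After an insertion, adding the new arc gives a solution of size at most $\lfloor3k/2\rfloor+1$ for the current digraph $D$. Let $Y$ be the set of heads of its arcs. Every bad closed walk visits $Y$.

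It suffices to find a solution of size at most $\lfloor3k/2\rfloor$ whenever $D$ has one of size at most $k$. If we find none, then the current subgraph, and hence the whole instance, has $\mathrm{OPT}>k$.

**Algorithm.** Enumerate the following data, for which there are $(k+2)^{O(k+1)}$ choices:

- an ordered partition $(Y_1,\dots,Y_r)$ of $Y$, where in case (M) no part contains a request;
- nonnegative integers $m,k_1,\dots,k_r$ with sum at most $k$;
- in case (O), a map $\sigma_0:V(D)\to\mathbb Z_2$ that vanishes outside $Y$.

In case (O), add $\sigma_0(u)+\sigma_0(v)$ to the parity of every arc $uv$. This preserves the parity of every closed walk. Then identify each $Y_i$ into a single vertex $y_i$, keeping all arcs and requests. Call the resulting instance $D'$.

Let $\mathcal H_i$ consist of the sets $U\subseteq V(D')$ for which at most $k_i$ arcs suffice to meet all bad closed walks of $D'[U]$ through $y_i$. This family is closed under subsets, and Lemma 11 decides membership.

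Run Theorem 4. If it returns $S$, use Lemma 11 to find, for each $i$, a set $X_i$ of at most $k_i$ arcs meeting the bad closed walks of $D'[K_i(S)]$ through $y_i$. Return
$$X=S\cup X_1\cup\dots\cup X_r.$$

**Every returned set is valid.** Its size satisfies
$$|X|\le\lfloor3m/2\rfloor+(k-m)\le\lfloor3k/2\rfloor.$$
A bad closed walk of $D-X$ would become a bad closed walk of $D'-X$ through some $y_i$. That walk would lie in $K_i(S)$ and avoid $X_i$, which is impossible.

**Some choice succeeds.** Let $X^*$ be a solution for $D$ of size at most $k$. Take $Y_1,\dots,Y_r$ to be the nonempty intersections of $Y$ with the strong components of $D-X^*$, in topological order. We identify only vertices in the same strong component. So the strong components of $D'-X^*$ are the images of those of $D-X^*$, with the same reachability relation. Thus $X^*$ is a skew cut of $D'$, and in case (M) it is a solution for $D'$.

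In case (O), let $\sigma$ restrict to a potential on each strong component of $D-X^*$, and choose $\sigma_0$ to agree with $\sigma$ on $Y$. Then $\sigma+\sigma_0$ is a potential on each component for the new parities. It vanishes on $Y$, so it is well defined on $D'$. Hence $X^*$ is a solution for $D'$ in this case too.

Let $S^*\subseteq X^*$ be an inclusion-minimal skew cut of $D'$, and put $m=|S^*|$. Let $k_i$ be the number of arcs of $X^*$ with both ends in $K_i(S^*)$. Then $K_i(S^*)\in\mathcal H_i$.

The sets $K_i(S^*)$ are pairwise disjoint. No arc of $S^*$ has both ends in one of them, since restoring such an arc would not change reachability, contradicting minimality. Therefore $m+\sum_i k_i\le k$. This choice is enumerated, and Theorem 4 does not fail on it.

Since $m\le k$ and $r\le\lfloor3k/2\rfloor+1$, the total running time is $2^{2^{O(k)}}n^{O(1)}$. ∎

## 4. The matching lower bound

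We reduce from the following result, in which $\omega(G)$ is the clique number.

**Gap Clique** (Lin [8]). *For every constant $\gamma>1$, given a graph $G$ and a parameter $\kappa$, it is W[1]-hard to distinguish $\omega(G)\ge\kappa$ from $\omega(G)<\kappa/\gamma$.*

We also need a bound of Brown and Harary [2], whose short proof we include.

**Lemma 12.** Let $H$ be a digraph on $r$ vertices without loops or parallel arcs; opposite arcs are allowed. If $H$ has no directed triangle, then it has at most $r^2/2$ arcs.

*Proof.* Use induction on $r$. If there is no pair of opposite arcs, there are at most $\binom r2$ arcs. Otherwise let $ab$ and $ba$ be arcs. For any other vertex $d$, at most one of $bd,da$ is present, and at most one of $ad,db$ is present. So there are at most $2+2(r-2)+(r-2)^2/2=r^2/2$ arcs. ∎

The idea of selecting a value by three synchronized cuts on a cycle comes from the hardness proof in [11]. Our gadget contains such a cycle for every directed triangle of a complete digraph. Avoiding a selection then requires extra cuts on almost half of its arcs.

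### Construction

Fix an integer $r\ge3$ with $2/r\le\varepsilon$. Take a Gap Clique instance $(G,\kappa)$ with $\gamma=r^2$ and $V(G)=[\nu]$. Put
$$k=\kappa\,r(r-1).$$
We first build a vertex-deletion instance in which some vertices are undeletable.

**Hubs.** Create vertices $y_1,\dots,y_r$.

**Tracks.** For each *colour* $c\in[\kappa]$ and each ordered pair $(a,b)$ of distinct elements of $[r]$, create a path
$$y_a,\ v^c_{ab}(0),\ v^c_{ab}(1),\ \dots,\ v^c_{ab}(\nu+1),\ y_b,$$
with arcs in both directions between consecutive vertices. Different tracks, including those for $(a,b)$ and $(b,a)$, are internally disjoint. The vertices $v^c_{ab}(j)$ with $j\in[\nu]$ are the only deletable vertices of the instance.

**Detectors.** For each colour $c$, each $j\in[\nu]$, and each triple in $[r]$ with $a<b<d$ or $a>b>d$, create a vertex $w^c_{abd}(j)$. Its *ports* are $v^c_{ab}(j+1)$ and $v^c_{bd}(j-1)$. If $a<b<d$, add the arcs
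$$v^c_{ab}(j+1)\ \to\ w^c_{abd}(j)\ \to\ v^c_{bd}(j-1).$$
If $a>b>d$, add the reverses of these two arcs instead.

**Requests.** There are three kinds.

- **(R1)** All pairs of distinct hubs.
- **(R2)** The pairs $\{v^c_{ab}(j+1),\,v^c_{bd}(j)\}$, for all colours $c$, pairwise distinct $a,b,d$, and $j\in[\nu]$.
- **(R3)** The pairs $\{w^c_{abd}(j),\,w^{c'}_{a'bd'}(j')\}$ of detectors with the same middle index $b$, where $c\ne c'$ and $jj'\notin E(G)$. This includes the case $j=j'$.

**Lemma 13.** If $\omega(G)\ge\kappa$, there is a solution of size $k$.

*Proof.* Let $\{t_1,\dots,t_\kappa\}$ be a clique. Delete $v^c_{ab}(t_c)$ from every track, which removes $k$ vertices. Give $y_a$ label $a$. Give $v^c_{ab}(j)$ label $a$ if $j<t_c$, and label $b$ if $j>t_c$.

Surviving track arcs join equal labels. A passage through a detector with middle index $b$ goes from a label at most $b$ to a label at least $b$. Hence all labelled vertices of a closed walk have the same label. In particular, (R1) is satisfied.

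The vertices of an (R2) request can have equal labels only if both labels are $b$. This requires $j+1>t_c$ and $j<t_c$, which is impossible.

If $w^c_{abd}(j)$ lies on a nonempty closed walk, both its ports survive and have label $b$. Then $j+1>t_c>j-1$, so $j=t_c$. Since $t_ct_{c'}\in E(G)$ for $c\ne c'$, no (R3) request is violated. ∎

**Lemma 14.** If $\omega(G)<\kappa/r^2$, every solution has size greater than $(3/2-2/r)k$.

*Proof.* Let $X$ be a solution, and let $K_b$ be the strong component of $y_b$ after deleting $X$. By (R1), $X$ meets every track.

For each colour $c$, define a digraph $H_c$ on $[r]$. It contains the arc $ab$ if $X$ contains exactly one vertex of the track $(a,b)$ of colour $c$. Write this vertex as $v^c_{ab}(t^c_{ab})$. The part of the track before it lies in $K_a$, and the part after it lies in $K_b$.

Suppose $ab$ and $bd$ are arcs of $H_c$ with $a\ne d$. Then
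$$t^c_{ab}\ge t^c_{bd}. \tag{3}$$
Otherwise, both vertices of the (R2) request with $j=t^c_{ab}$ would lie in $K_b$.

Now suppose $H_c$ has a directed triangle. Write it as $ab,bd,da$, where $b$ is the median of the three indices. Applying (3) around the triangle shows that its three cut positions have a common value $j_c$. Both ports of $w^c_{abd}(j_c)$ lie in $K_b$, so this detector also lies in $K_b$. For each such colour $c$, fix one triangle and assign $c$ to its median $b$.

By (R3), the values $j_c$ of the colours assigned to the same $b$ are distinct and pairwise adjacent in $G$. So at most $r\,\omega(G)<\kappa/r$ colours have a directed triangle.

For every other colour, Lemma 12 shows that at most $r^2/2$ of its $r(r-1)$ tracks are cut only once. Such a colour contributes at least
$$2r(r-1)-\frac{r^2}{2}=\frac{r(3r-4)}2$$
vertices to $X$. Therefore
$$|X|>\kappa\Bigl(1-\frac1r\Bigr)\frac{r(3r-4)}2=\Bigl(\frac32-\frac2r\Bigr)k.\qquad∎$$

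### Proof of Theorem 2

Replace each undeletable vertex by $2k$ copies. Replace each arc and each request by all corresponding pairs of copies.

The solution from Lemma 13 remains valid, because closed walks in the new instance project to closed walks in the old one. Conversely, a solution of size less than $2k$ leaves a copy of every undeletable vertex. Its originally deletable vertices therefore form a solution of the old instance.

Since $2/r\le\varepsilon$, Lemmas 13 and 14 give the claimed gap for the vertex version. The vertex-splitting reduction in Section 3 preserves this gap, which proves it for the arc version. The construction takes polynomial time, and $k=\kappa r(r-1)$ with $r$ constant. ∎

## References

1. N. Alon. Piercing $d$-intervals. *Discrete & Computational Geometry* 19, 1998.
2. W. G. Brown and F. Harary. Extremal digraphs. In *Combinatorial Theory and its Applications I*, North-Holland, 1970.
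3. R. Chitnis, M. Cygan, M. Hajiaghayi and D. Marx. Directed Subset Feedback Vertex Set is fixed-parameter tractable. *ACM Transactions on Algorithms* 11(4), 2015. arXiv:1205.1271.
4. K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM* 42(2), 1995.
5. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
6. E. Eiben, C. Rambaud and M. Wahlström. On the parameterized complexity of Symmetric Directed Multicut. IPEC 2022. arXiv:2208.09017.
7. E. J. Kim, S. Kratsch, M. Pilipczuk and M. Wahlström. Flow-augmentation I: Directed graphs. arXiv:2111.03450. Preliminary version in STOC 2022.
8. B. Lin. Constant approximating $k$-Clique is W[1]-hard. STOC 2021. arXiv:2102.04769.
9. D. Lokshtanov, P. Misra, M. S. Ramanujan, S. Saurabh and M. Zehavi. FPT-approximation for FPT problems. SODA 2021.
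10. D. Lokshtanov, M. S. Ramanujan, S. Saurabh and M. Zehavi. Parameterized complexity and approximability of Directed Odd Cycle Transversal. SODA 2020. arXiv:1704.04249.
11. G. Osipov, M. Pilipczuk and M. Wahlström. Parameterized complexity of MinCSP over the Point Algebra. ESA 2024. arXiv:2310.05839.
12. B. Reed, K. Smith and A. Vetta. Finding odd cycle transversals. *Operations Research Letters* 32(4), 2004.
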